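\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}

\title{Twin insertion and the diameters of quotientopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Baxter congruence is the first of Reading's $k$-clump congruences of the
permutohedron. We prove that the cover graph of the $k$-th quotient of $\Sn_n$
has diameter $\Theta\bigl(kn(1+\log\min(k,n/k))\bigr)$, with absolute constants.
It follows that the flip graph of generic rectangulations has linear diameter,
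and that the diameter is at most linear for every proper lattice quotient arising
from a plactic-like monoid. The upper bound comes from an insertion algorithm
that splits a two-sided congruence into twin one-sided ones. Under translation
invariance alone, the diameter of a proper quotient is $O(n\log n)$, and this
order is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many flip graphs are cover graphs of lattice quotients of the permutohedron.
Pilaud and Santos~\cite{PS19} realized all of them as graphs of polytopes, called
quotientopes, and Hoang and M\"utze~\cite{HM21} began their study as graphs.
Their diameters are known in few cases. The hypercube has diameter $n-1$ and the
permutohedron has diameter $\binom n2$. The rotation graph of binary trees with
$n$ nodes has diameter $2n-6$ for $n>10$, by the work of Sleator, Tarjan and
Thurston~\cite{STT88} and of Pournin~\cite{Pou14}.
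\smallskip

The next examples are rectangulations. Diagonal rectangulations, or equivalently
pairs of twin binary trees, are the classes of the Baxter
congruence~\cite{LR12,Gir12}. Ackerman \emph{et al.}~\cite{AAB16} proved, by a
geometric argument, that their flip graph has linear diameter. This is the
closest earlier result. Generic rectangulations are the classes of a finer
congruence~\cite{Rea12,Mee19,CP25}. These two congruences are the cases $k=1$ and
$k=2$ of the $k$-clump congruences of Reading~\cite{Rea12}. For $k\geq2$, we know
of no earlier upper bound on the diameter of smaller order than the trivial~$n^2$.
\smallskip

In this paper we determine the order of this diameter for all $k$ and $n$. It
lies within absolute constant factors of
\begin{equation}
    kn\bigl(1+\log_2\min(k,n/k)\bigr), \qquad 1\leq k\leq n.
\end{equation}
The clump congruences also control all the lattice congruences that come from a
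monoid in the way the sylvester and Baxter congruences do. We obtain a gap in
this family: the permutohedron has quadratic diameter, and every other member has
at most linear diameter. The monoid structure is essential, since among the
translation-invariant quotients we find some of diameter $\Theta(n\log n)$. We do
not determine leading constants, and have not tried to optimize ours.
\smallskip

The case $k=1$ is described by Giraudo's construction of the Baxter monoid~\cite{Gir12}.
He shows that a transposition stays within a Baxter class exactly when it has a
witness on each side. The congruence is therefore the intersection of two mirror
one-sided congruences, and its classes are computed by inserting letters one at a
time into twin trees. For $k\geq2$, witnesses on each side no longer suffice,
since they must also alternate. A similar mirror pair appears on special
permutations, which we call twin forms, and we reach one of these by a cheap
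insertion algorithm.

Three ideas are borrowed. Sorting under a one-sided congruence adapts the
comb argument of Culik and Wood~\cite{CW82}, extended to multitriangulations by
Nakamigawa~\cite{Nak00}. Random keys are used as in the treaps of Seidel and
Aragon~\cite{SA96}. Our lower bounds are modeled on Wilber's interleaving bound
and bit-reversal sequence~\cite{Wil89}; related arguments were applied to other
flip graphs in~\cite{AAB16,Ber22}.
\smallskip

Section~\ref{sec:prelim} expresses distances in quotientopes in terms of words.
Section~\ref{sec:upper} presents the insertion algorithm and the upper bound. In
Section~\ref{sec:lower}, we prove the matching lower bound and state the main
result, Theorem~\ref{thm:main}. Finally, Section~\ref{sec:other} deals with
monoid congruences and with forbidden factors, and shows that computing flip
distances between rectangulations is NP-hard.

\section{Preliminaries}\label{sec:prelim}

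\subsection{Witness words, definitions and notations}
Permutations of $\Sn_n$ are words on $[n]:=\{1,\dots,n\}$, ordered by inclusion
of inversion sets. A \emph{factor} of a word is made of consecutive letters,
while a \emph{subword} need not be. A \emph{run} is a maximal nonempty factor of
equal letters.

A \emph{transposition} is a passage, in either direction, between $u\,ab\,v$ and
$u\,ba\,v$, where $a<b$ are letters. Its \emph{witness word} is
$w=w_{a+1}\dots w_{b-1}$, where $w_c:=\tL$ if $c$ occurs in $u$ and $w_c:=\tR$ if
$c$ occurs in $v$. Its \emph{arc} is the triple $(a,b,w)$. For example, the
transposition of $7$ and $1$ in $3471625$ has witness word $\tR\tL\tL\tR\tR$,
which has three runs. The \emph{subarcs} of $(a,b,w)$ are the arcs
$(a',b',w_{a'+1}\dots w_{b'-1})$ with $a\leq a'<b'\leq b$.

\subsection{Lattice congruences and flip graphs}
We use the following theorem of Reading~\cite{Rea15}; see also~\cite{HM21}.

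\begin{theorem}\label{thm:reading}
Lattice congruences of $\Sn_n$ are in bijection with sets of arcs closed under
subarcs. Under this bijection, the two ends of a transposition are congruent if
and only if its arc is not in the set.
\end{theorem}

The classes of a lattice congruence are intervals, and the cover graph of the
quotient is obtained from that of $\Sn_n$ by contracting each class.

Let $\cL\subseteq\{\tL,\tR\}^*$ be closed under factors. A transposition is
\emph{visible} if its witness word is in $\cL$, and \emph{free} otherwise. By
Theorem~\ref{thm:reading}, free transpositions generate a lattice congruence of
each $\Sn_n$. These are the \emph{translation-invariant} families of congruences.
We denote by $\Gamma_\cL(n)$ the cover graph of the quotient.

The \emph{cost} of a sequence of transpositions is its number of visible ones.
Thus \emph{the distance between the classes of $\sigma$ and $\nu$ is the least
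cost of a sequence from $\sigma$ to $\nu$}. In particular, distances can only
increase when $\cL$ is enlarged.

\begin{lemma}\label{lem:trivial}
If $1\leq\ell<n$ and $\cL$ contains all words of length less than $\ell$, then
\begin{equation}
    \diam\Gamma_\cL(n)\geq\sum_{j=1}^{\ell}(n-j)\geq \ell n/2.
\end{equation}
\end{lemma}
\begin{proof}
A sequence from $12\dots n$ to $n\dots21$ transposes every pair $a<b$. This
transposition is visible whenever $b-a\leq\ell$.
\end{proof}

\subsection{The clump congruences}
The languages $\tL^*$ and $\tR^*$ give the sylvester congruence~\cite{HNT05} and
its mirror, the $\#$-sylvester congruence. The classes of the latter are encoded
by the binary search trees obtained by inserting letters from left to right, and
its visible transpositions are the rotations of these trees.

Let $\cC_k$ be the set of words with at most $k$ runs. It defines the
\emph{$k$-clump congruence}, and we write $\Gamma_k(n):=\Gamma_{\cC_k}(n)$. The
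language $\cC_1=\tL^*\cup\tR^*$ gives the Baxter congruence, and $\Gamma_1(n)$ is
the flip graph of diagonal rectangulations with $n$ rectangles~\cite{LR12,Gir12}.
The graph $\Gamma_2(n)$ is the flip graph of generic
rectangulations~\cite{Rea12,Mee19,CP25}.

In Sections~\ref{sec:upper} and~\ref{sec:lower}, costs refer to $\cC_k$. We
assume that $n\geq2$ and $1\leq k\leq n$, and we set
\begin{equation}
    \mu:=\min(k,n/k)\geq1.
\end{equation}

\section{A twin insertion algorithm}\label{sec:upper}

\subsection{Twin forms}

\begin{definition}
A \emph{twin form} is a factorization $XY$ of a permutation such that $X$
contains no two consecutive integers and $Y$ contains no three consecutive
integers. The letters of $X$ are \emph{low} and those of $Y$ are \emph{high}.
\end{definition}

In a twin form, each half supplies the other with witnesses on one side. As a
result, witnesses on the remaining side are enough to make a transposition free.

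\begin{lemma}\label{lem:onesided}
Let $XY$ be a twin form.
\begin{enumerate}
\item[(i)] If the witness word of a transposition inside $X$ has $j$ letters
$\tL$, then it has $2j+1$ runs.
\item[(ii)] If the witness word of a transposition inside $Y$ has $j$ letters
$\tR$, then it has at least $j-1$ runs.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), all high letters are marked $\tR$. Since low letters are never
consecutive, the word begins and ends with $\tR$, and each $\tL$ is a run by
itself. In (ii), all low letters are marked $\tL$. Each run of $\tR$ thus has
length at most $2$, so there are at least $2\lceil j/2\rceil-1$ runs.
\end{proof}

For instance, let $k=1$, and let $X$ and $Y$ consist of the odd and of the even
letters. The free transpositions are then the $\#$-sylvester ones in $X$ and the
sylvester ones in $Y$. This is the pair of congruences used in~\cite{Gir12}.

\begin{proposition}\label{prop:sort}
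Any twin form can be transformed into $12\dots n$ at cost at most $5kn$.
\end{proposition}
\begin{proof}
We first sort $X$. Take the low letters $b$ in decreasing order, and move each to
the right across the smaller low letters that follow it. Fix a low letter $a$.
The larger letters that cross it are those that preceded it in $X$. When such a
letter $b$ crosses $a$, the number $j$ of letters $\tL$ in the witness word is
the number of low letters in $]a,b[$ that preceded $a$ in $X$. Different letters
$b$ give different values of $j$. By Lemma~\ref{lem:onesided}, at most $k$ of
these transpositions are visible.

We sort $Y$ in the mirror way. Take the high letters $a$ in increasing order, and
move each to the left across the larger high letters that precede it. For a fixed
high letter $b$, the smaller letters that cross it give different numbers $j$ of
letters $\tR$. Visibility requires $j\leq k+1$, so at most $k+2$ of these
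transpositions are visible.

Finally we merge the two increasing words. Take the high letters $a$ in
increasing order, and move each to the left across the larger low letters. When
$a$ crosses $b$, the low letters of $]a,b[$ are marked $\tL$ and the high ones
are marked $\tR$. All runs have length at most $2$, so visibility requires
$b-a\leq2k+1$. For each $a$, at most $k+1$ low letters $b$ satisfy this.

The total cost is at most $k$ per low letter and $2k+3\leq5k$ per high letter.
\end{proof}

\subsection{Definition of the insertion algorithm}
Let $\sigma\in\Sn_n$. Scanning $\sigma$ from left to right, declare a letter $c$
\emph{high} if $c-1$ or $c+1$ has already been declared low, and \emph{low}
otherwise. For example, the low letters of $3471625$ are $3$, $7$, $1$ and $5$.
No two consecutive integers are both low. Each high letter has a low neighbor
that precedes it in $\sigma$, so no three consecutive integers are all high.

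Cut $[n]$ into \emph{blocks} of $2k+1$ consecutive integers, the last block being
possibly shorter. The algorithm reads the letters of $\sigma$ one by one. A block
is \emph{complete} when all its letters have been read. It is \emph{sealed} when
it is complete and so are all the blocks adjacent to it. The current permutation
is kept as a concatenation $XYWZ$, and letters are moved by successive
transpositions.
\medskip

\noindent{\bf Algorithm:} {\sc TwinInsertion}.\\
{\bf Input:} A permutation $\sigma$.\\
{\bf Output:} A twin form.
\begin{enumerate}
\item Give the high letters independent uniform random \emph{keys} in $[0,1]$.
\item Let $X$, $Y$ and $W$ be empty, and let $Z:=\sigma$.
\item While $Z$ is not empty:
\begin{enumerate}
\item Let $e$ be the first letter of $Z$.
\item If $e$ is low, move it left across $W$ and $Y$, and append it to $X$.
Otherwise, move it left into $W$, to the place that keeps the keys of $W$
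increasing.
\item Declare $e$ read.
\item For each letter $b$ of $W$ lying in a sealed block, in increasing order of
value, move $b$ to the front of $W$ and transfer it to the end of~$Y$.
\end{enumerate}
\item Return $XY$.
\end{enumerate}
{\bf End.}
\medskip

At the beginning of each iteration, $X$ holds the low letters already read and
$Y$ holds the high letters of the sealed blocks. The word $W$ holds the other
high letters already read, sorted by keys. At the end every block is sealed, so
$W$ is empty and $XY$ is a twin form.

A \emph{move} is the displacement of one letter in (b) or in (d). There are at
most $2n$ moves. The letter displaced by each move, and the sets of letters of
$X$, $Y$, $W$ and $Z$ before it, do not depend on the keys.

\subsection{Cost of the insertion algorithm}

\begin{lemma}\label{lem:Y}
Every transposition of a moving letter with a letter of $Y$ is free.
\end{lemma}
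\begin{proof}
Such a transposition occurs in (b), between the low letter $e$ and a letter $a$
of $Y$. The block of $a$ is sealed, and the block of $e$ is not complete. Go from
the former toward the latter, and let $B$ be the first unsealed block met. It is
adjacent to a sealed block, so it is complete. Hence $B$ lies strictly between
the blocks of $a$ and $e$, and it has $2k+1$ letters.

The low letters of $B$ are in $X$ and are marked $\tL$. Its high letters are in
$W$, which $e$ has already crossed, and are marked $\tR$. So $B$ contributes to
the witness word a factor of length $2k+1$ whose runs have length at most $2$.
This factor has more than $k$ runs.
\end{proof}

Now fix a move, displacing a letter $b$, and let $W'$ be the set of letters of
$W$ other than $b$. For $a\in W'$, let $d(a)$ be the number of letters of $W'$
strictly between $a$ and $b$ in value. It does not depend on the keys.

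\begin{lemma}\label{lem:range}
If $b$ crosses $a\in W'$ by a visible transposition, then $d(a)\leq21k^2$.
\end{lemma}
\begin{proof}
Let $J$ be the set of integers strictly between $a$ and $b$. Let $e$ be the
letter chosen in (a) in the current iteration, and set $r:=4k+1$.

Take $c\in J\cap W'$. Its block was not sealed at the beginning of the iteration.
So some letter within distance $r$ of $c$ was then unread, and this letter either
is $e$ or is still in $Z$. Moreover $c$, being high, has a neighbor in $X$.

Suppose that $c$ is at distance greater than $r$ from each of $a$, $b$ and $e$.
Then $[c-r,c+r]$ is contained in $J$, and it meets both $X$ and $Z$. It therefore
contains two consecutive integers with different marks. The witness word has at
most $k-1$ such pairs, and each lies in $[c-r,c+r]$ for $2r$ values of $c$.

Finally, at most $2r$ elements of $J$ are within distance $r$ of $a$ or $b$, and
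at most $2r+1$ are within distance $r$ of $e$. Hence
\[
    d(a)\leq 2r(k-1)+4r+1=8k^2+10k+3\leq21k^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:proba}
For each $a\in W'$, the probability that $b$ crosses $a$ by a visible
transposition is at most $4k/(d(a)+1)$.
\end{lemma}
\begin{proof}
Set $d:=d(a)$ and $m:=\lfloor d/2\rfloor$. List by increasing value the $d$
letters counted by $d(a)$. Mark each of them $\tL$ if its key is smaller than the
key of $a$, and $\tR$ otherwise. If $b$ crosses $a$, the resulting word is a
subword of the witness word. So it is enough to bound the probability that it has
at most $k$ runs.

Group its first $2m$ letters into consecutive pairs. If there are at most $k$
runs, then at most $k-1$ pairs carry two different marks. Given the key $p$ of
$a$, the pairs do so independently, each with probability
$2p(1-p)\geq\min(p,1-p)$. The probability is thus at most
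\[
    2\int_0^{1/2}\Pr[\operatorname{Bin}(m,p)\leq k-1]\,dp
    \leq\frac{2k}{m+1}\leq\frac{4k}{d+1}.
\]
Here we used $\int_0^1\binom mj p^j(1-p)^{m-j}\,dp=1/(m+1)$ for $0\leq j\leq m$.
\end{proof}

\begin{proposition}\label{prop:upper}
One has $\diam\Gamma_k(n)\leq kn(106+32\ln\mu)$.
\end{proposition}
\begin{proof}
In a given move, each value of $d(a)$ is taken by at most two letters $a$, one
smaller and one larger than $b$. By Lemma~\ref{lem:range}, only the letters with
$d(a)+1\leq\min(22k^2,n)\leq22k\mu$ can contribute to the cost. By
Lemmas~\ref{lem:Y} and~\ref{lem:proba}, the expected cost of the move is at most
\[
    2\sum_{1\leq j\leq22k\mu}\min\Bigl(1,\frac{4k}{j}\Bigr)
    \leq8k\Bigl(1+\ln\frac{11\mu}{2}\Bigr)\leq8k(3+\ln\mu).
\]
So for some choice of keys, the algorithm costs at most $16kn(3+\ln\mu)$. By
Proposition~\ref{prop:sort}, every class is then within distance
$kn(53+16\ln\mu)$ of the class of $12\dots n$.
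\end{proof}

\section{A lower bound from interleavings}\label{sec:lower}

\subsection{Crossing transpositions}
Fix a sequence of transpositions from a permutation $\sigma$ to $12\dots n$. Let
$I=I_1\cup I_2$ be an interval of $[n]$ with lower half $I_1$ and upper half
$I_2$, each of $N$ letters. We follow the restriction of the current permutation
to $I$. It changes only under transpositions of two letters of $I$, and it
determines their witness words.

At any moment, let $x_1,\dots,x_N$ be the letters of $I_1$ and $y_1,\dots,y_N$
those of $I_2$, listed from left to right. These names refer to the current
order, and not to fixed letters. A transposition is \emph{crossing} for $I$ if it
exchanges some $x_i$ with some $y_j$. We then say that it has \emph{rank} $i$ and
rank $j$. Its \emph{prefix} is the set of letters of $I$ to the left of the
transposed pair.

\begin{lemma}\label{lem:cross}
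Suppose that, in the restriction of $\sigma$ to $I$, the letters $x_i$ and $y_i$
are in positions $2i-1$ and $2i$. Let $P$ be the set of the first $2i-1$ letters
of this restriction.
\begin{enumerate}
\item[(i)] At least $\lfloor N/2\rfloor$ crossing transpositions have rank $i$.
\item[(ii)] The prefix of the $t$-th of them differs from $P$ in at most $3t-1$
letters.
\item[(iii)] The prefix of the first of them is contained in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
At any moment, let $P_1$ be the set of letters of $I_1$ to the left of $y_i$, and
let $P_2$ be the set of letters of $I_2$ to the left of $x_i$. Initially
$P_1\cup P_2=P$, with $|P_1|=i$ and $|P_2|=i-1$.

A transposition inside $I_1$ preserves the positions of $x_i$ and $y_i$, and it
exchanges two letters lying on the same side of $y_i$. So it changes neither
$P_1$ nor $P_2$. The same holds for a transposition inside $I_2$, and for a
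crossing transposition that does not have rank $i$. A crossing transposition of
rank $i$ changes each of the two sets by at most one letter. At the end
$|P_1|=N$ and $|P_2|=0$. Hence there are at least
$\max(N-i,i-1)\geq\lfloor N/2\rfloor$ transpositions of rank $i$, which is (i).

Let $U$ be the prefix of the $t$-th of them. Just before it, each of $P_1$ and
$P_2$ differs from its initial value in at most $t-1$ letters.

Suppose that it displaces $x_i$. Then $U\cap I_1=\{x_1,\dots,x_{i-1}\}$, whereas
$P_1=\{x_1,\dots,x_h\}$ with $|h-i|\leq t-1$. These two sets differ in at most
$t$ letters. The set $U\cap I_2$ is $P_2$ with at most one letter removed.
Altogether, $U$ and $P$ differ in at most $t+1+2(t-1)=3t-1$ letters.

Suppose instead that it displaces $y_i$. Then $U\cap I_2=\{y_1,\dots,y_{i-1}\}$
differs from $P_2$ in at most $t-1$ letters, and $U\cap I_1$ is $P_1$ with at
most one letter removed. This gives (ii).

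When $t=1$, both cases yield $U\subseteq P_1\cup P_2=P$, which is (iii).
\end{proof}

We apply this lemma at many scales at once. Cut an interval into $g=2^s$ equal
subintervals, called \emph{columns} and numbered from $0$ to $g-1$. For
$1\leq j\leq s$, a \emph{group of level $j$} is the union of the $2^j$ columns
whose $s$-bit numbers begin with the same $s-j$ bits. A transposition is crossing
for at most one group, namely the smallest one containing both of its letters.

The \emph{bit-reversal order} sorts the columns by their binary numbers read
backwards. Inside any group, the bit that separates the two halves is then the
least significant one. So this order alternates between the two halves of the
group, starting with the lower half.

\subsection{The diameter of the clump quotients}

\begin{proposition}\label{prop:lower}
If $\mu\geq12$, then $\diam\Gamma_k(n)\geq kn(\log_2\mu-3)/192$.
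\end{proposition}
\begin{proof}
Let $g=2^s$ be the largest power of $2$ not exceeding $\mu/4$, so that
$s>\log_2\mu-3$. Set $T:=\lfloor k/12\rfloor$. Since $k\geq12$, we have
$T\geq k/24$.

Choose in $[n]$ as many disjoint intervals of $gk$ letters as possible. They
cover at least $n/2$ letters. Cut each of them into $g$ columns of $k$ letters.
Let $\sigma$ be a permutation whose restriction to each of these intervals reads
the smallest letters of the columns in bit-reversal order, then the second
smallest letters in the same order, and so on. With four columns of two letters,
for instance, this pattern would be $15372648$.

Consider any sequence from $\sigma$ to $12\dots n$, and a group $I$ of $2N$
letters. The restriction of $\sigma$ to $I$ is $x_1y_1\dots x_Ny_N$, so
Lemma~\ref{lem:cross} applies to every rank $i$. Since $N\geq k$, there are at
least $T$ transpositions of rank $i$.

For $U\subseteq I$, mark the letters of $I$, in increasing order, by $\tL$ if
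they are in $U$ and by $\tR$ otherwise. The set $P$ of the lemma meets each
column in an initial segment, so its word has at most $2g\leq k/2$ runs. Changing
one mark creates at most two runs. So for $t\leq T$, the word of the prefix of
the $t$-th transposition of rank $i$ has at most $k/2+2(3T-1)\leq k$ runs. The
witness word is a factor of this word, and the transposition is visible.

Each transposition has at most two ranks. Thus at least $NT/2=|I|T/4$ visible
transpositions are crossing for $I$. Summing over the groups of one level gives
at least $nT/8\geq kn/192$, and there are $s$ levels.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n\geq2$ and $1\leq k\leq n$,
\begin{equation}
    \frac1{208}\;\leq\;
    \frac{\diam\Gamma_k(n)}{kn\bigl(1+\log_2\min(k,n/k)\bigr)}
    \;\leq\;106.
\end{equation}
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}. For the lower bound,
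set $\delta:=\diam\Gamma_k(n)/(kn)$. Lemma~\ref{lem:trivial}, with
$\ell=\min(k,n-1)\geq k/2$, gives $\delta\geq1/4$. We also have
$192\,\delta\geq\log_2\mu-3$. Indeed, this is Proposition~\ref{prop:lower} when
$\mu\geq12$, and it follows from $\delta\geq1/4$ otherwise. Hence
$1+\log_2\mu\leq16\delta+192\delta$.
\end{proof}

\begin{corollary}
For $n\geq4$, the flip graph of generic rectangulations with $n$ rectangles has
diameter between $3n-6$ and $257n$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:trivial} with $\ell=3$ and Proposition~\ref{prop:upper} with
$k=2$.
\end{proof}

\section{Connections with other quotients}\label{sec:other}

\subsection{Congruences coming from monoids}
Let $\equiv$ be a congruence of the free monoid on the positive integers. We call
it \emph{plactic-like} if it satisfies the following two conditions, under which
its classes of permutations span a Hopf subalgebra of $\mathbf{FQSym}$
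(see~\cite{Gir12}).
\begin{enumerate}
\item[(P1)] Two words are congruent if and only if they have the same letters,
with multiplicities, and their standardizations are congruent.
\item[(P2)] The restrictions of congruent words to an interval of letters are
congruent.
\end{enumerate}
The next lemma is a version for words of Reading's description of his Hopf
families by patterns~\cite{Rea05}.

\begin{lemma}\label{lem:subword}
Suppose that $\equiv$ is plactic-like and induces a lattice congruence on every
$\Sn_n$. Then these congruences are defined by a language $\cL$ closed under
subwords.
\end{lemma}
\begin{proof}
Let $f$ be the witness word of a transposition of $a<b$ whose ends are congruent.
Consider a second transposition, of $a'<b'$, whose witness word has $f$ as a
subword, read on a set $C$ of letters. It is enough to show that its ends are
congruent too.

By (P2), restricting the first transposition to $[a,b]$ gives a relation
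$u\,ab\,v\equiv u\,ba\,v$. By (P1), the increasing bijection from $[a,b]$ to
$C\cup\{a',b'\}$ turns it into a relation $u'\,a'b'\,v'\equiv u'\,b'a'\,v'$.
Multiply on the left and on the right by the remaining letters, putting each on
the side it occupies in the second transposition. We get a transposition with
congruent ends and with the same arc as the second one.
Theorem~\ref{thm:reading} concludes the proof.
\end{proof}

If $\cL$ is empty, the quotient is a point. If $\cL=\{\tL,\tR\}^*$, it is the
permutohedron. All the other cases have linear diameter.

\begin{theorem}\label{thm:gap}
Let $\cL$ be a nonempty language closed under subwords and different from
$\{\tL,\tR\}^*$. Let $\ell$ be the length of a shortest word outside $\cL$. For
all $n>\ell$,
\begin{equation}
    \ell n/2\;\leq\;\diam\Gamma_\cL(n)\;\leq\;212\,\ell n\log_2(4\ell).
\end{equation}
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:trivial}. Two consecutive runs contain both
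$\tL$ and $\tR$, so a word with $2\ell$ runs has every word of length $\ell$ as a
subword. Hence $\cL\subseteq\cC_k$ for $k:=2\ell-1$. If $k\leq n$, the upper
bound follows from Theorem~\ref{thm:main}. If $k>n$, it follows from the trivial
bound $\binom n2$.
\end{proof}

Both bounds are attained up to constant factors. For the language of all words of
length less than $\ell$, the diameter is at most $\ell n$, since one can pass
between two permutations by transposing each pair at most once. For
$\cL=\cC_{\ell-1}$ with $\ell\geq2$ and $n\geq\ell^2$, it has order
$\ell n\log\ell$ by Theorem~\ref{thm:main}.

\subsection{Congruences defined by forbidden factors}
We now assume only that $\cL$ is closed under factors.

\begin{proposition}\label{prop:factor}
If some word $f$ of length $\ell\geq1$ is not in $\cL$, then
\begin{equation}
    \diam\Gamma_\cL(n)\leq2\ell n(1+\log_2n).
\end{equation}
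\end{proposition}
\begin{proof}
Cut $[n]$ into blocks of $\ell$ consecutive integers, the last being possibly
shorter. Arrange the blocks in a binary search tree with at most $1+\log_2n$
levels. Keep the permutation in the form $XZY$, starting with $X$ and $Y$ empty.
Treat the blocks in a fixed order, level by level from the root. To treat a
block, take its letters in increasing order. Move the $j$-th one across $Z$ to
the end of $X$ if $f_j=\tL$, and to the beginning of $Y$ otherwise. The final
permutation does not depend on the initial one.

Suppose that a letter of a block $B$ crosses a letter of $Z$ whose block $B'$ is
not in the subtree rooted at $B$. Since $B'$ has not been treated, it is not an
ancestor of $B$. So their lowest common ancestor lies strictly between them. It
has already been treated, and it contributes the factor $f$ to the witness word.
The transposition is therefore free.

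Thus treating $B$ costs at most $\ell$ times the number of letters in its
subtree. Each level costs at most $\ell n$, and the bound follows.
\end{proof}

\begin{theorem}
Fix a nonempty word $f$, and let $\cL$ be the set of words that do not have $f$
as a factor. Then $\diam\Gamma_\cL(n)$ is $\Theta(n)$ if
$f\in\{\tL,\tR,\tL\tR,\tR\tL\}$, and $\Theta(n\log n)$ otherwise.
\end{theorem}
\begin{proof}
In the four listed cases, $\cL$ contains the empty word and is contained in
$\cC_2$. We conclude by Lemma~\ref{lem:trivial} and Theorem~\ref{thm:main}.

In the other cases, the upper bound is Proposition~\ref{prop:factor}, and some
letter occurs twice in $f$. Reversing permutations exchanges $\tL$ and $\tR$ in
witness words, so we may assume that this letter is $\tL$. Let $p\geq2$ be the
length of $f$. For $n\geq2p$, let $g=2^s$ be the largest power of $2$ not
exceeding $n/p$, and cut $[gp]$ into $g$ columns of $p$ letters. Let $\sigma$
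begin with the letters $p,2p,\dots,gp$, in the bit-reversal order of their
columns.

Consider any sequence from $\sigma$ to $12\dots n$, and a group of level $j$.
Lemma~\ref{lem:cross} applies to every rank $i\leq2^{j-1}$, and its set $P$
consists of multiples of $p$. By (i) and (iii), a transposition of rank $i$
exists, and in the first one only multiples of $p$ are marked $\tL$. Every factor
of length $p$ of its witness word thus has at most one $\tL$, and this
transposition is visible.

So at least $2^j/4$ visible transpositions are crossing for the group. Summing
over all groups gives a cost of at least $sg/4$, where $g>n/(2p)$.
\end{proof}

\subsection{Distances between rectangulations}
Twin forms also show that individual distances are hard to compute.
Dorfer~\cite{Dor26} proved that it is NP-complete to decide whether two
triangulations of a convex polygon, or equivalently two binary trees, are within
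a given flip distance. We transfer his result by contracting pairs of letters, as
boundary edges of the polygon are contracted in~\cite{Pou14}.

\begin{proposition}
Let $k\in\{1,2\}$. Given $\sigma,\nu\in\Sn_n$ and an integer $t$, it is
NP-complete to decide whether their classes are at distance at most $t$ in
$\Gamma_k(n)$.
\end{proposition}
\begin{proof}
The minimum of a class is reached by applying free transpositions that remove
inversions, so congruence can be tested in polynomial time. A list of at most
$\binom n2$ visible transpositions is therefore a certificate.

For $\alpha\in\Sn_m$, let $\widehat\alpha\in\Sn_{2m}$ be the twin form
$(2\alpha_1-1)\dots(2\alpha_m-1)\,2\,4\dots2m$. We claim that the distance
between the classes of $\widehat\alpha$ and $\widehat\beta$ equals the rotation
distance between the binary search trees of $\alpha$ and $\beta$. With Dorfer's
theorem, this proves the proposition.

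By Lemma~\ref{lem:onesided}(i), a transposition of $\alpha$ induces a visible
transposition of $\widehat\alpha$ exactly when its witness word is in $\tR^*$,
that is, when it rotates the tree. So the distance is at most the rotation
distance.

Conversely, for $\sigma\in\Sn_{2m}$, let $\lambda(\sigma)$ be the tree obtained
by inserting $\lceil\sigma_1/2\rceil,\lceil\sigma_2/2\rceil,\dots$ and ignoring
repeated values. Then $\lambda(\widehat\alpha)$ is the tree of $\alpha$. Suppose
that a transposition of $a<b$ changes $\lambda$. Then $a$ and $b$ give the first
occurrences of two different values, no intermediate value occurs earlier, and
the change is a single rotation. All the letters of $]a,b[$ are then to the right
of the pair, so the transposition is visible. Hence the distance is at least the
rotation distance.
\end{proof}

\end{document}
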